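\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\Rbar}{\overline{R}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\eps}{\varepsilon}
\newcommand{\term}[1]{\textbf{\textup{#1}}}

\title[A Short Proof for Orders and Power Series]{A Short Proof of the
Elasticity Theorem for Orders with Radical Conductor Ideal and their Power
Series Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be an order in a number field with radical conductor ideal, and suppose
that each element of the maximal order $\Rbar$ has an associate in $R$.
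Coykendall and Moles proved that $R$ has the same elasticity as $\Rbar$, and
$R[[x]]$ the same as $\Rbar[[x]]$, both globally and element by element. We give
a short proof based on the Chinese Remainder Theorem and the fact that a nonzero
power series over a field is a unit times a power of $x$. We then recover their
results on half-factoriality, and replace the computations behind their
counterexample by a proof that $R[[x]]$ is never half-factorial when the
conductor is not radical.
\end{abstract}

\maketitle

\section{Introduction}

Carlitz \cite{carlitz} showed that a ring of algebraic integers is a
half-factorial domain (HFD) exactly when its class number is at most two. The
half-factorial orders were later determined by Halter-Koch \cite{hk} in
quadratic fields and by Rago \cite{rago} in all number fields. Power series
raise further questions, since even unique factorization can be lost on passing
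from $R$ to $R[[x]]$ \cite{samuel}. Nevertheless, $R[[x]]$ can be an HFD for a
non-maximal order, such as $R=\bZ[\sqrt{-3}]$ \cite{survey}.

In \cite[Theorems 3.8 and 4.5]{CM}, Coykendall and Moles proved a general
theorem behind this example: if $R$ is an order with radical conductor ideal and
$\Rbar=R\cdot U(\Rbar)$, then $\rho(R)=\rho(\Rbar)$ and
$\rho(R[[x]])=\rho(\Rbar[[x]])$, and the elasticities of individual elements
agree as well. Their proof works with the intermediate orders $R+J$, where $J$
divides the conductor. It determines the conductors and intersections of these
orders, decomposes their unit groups by counting indices, and extends the
decompositions to power series in two further lemmas. It then uses recursions on
coefficients and an induction on the conductor. The subring properties involved
are studied further by Moles \cite{moles} and by Moles and Swanson \cite{MS}.

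Our proof needs none of these steps. We show directly that whenever a product
$gh$ of elements of $\Rbar[[x]]$ lies in $R[[x]]$, a unit can be moved from one
factor to the other so that both lie in $R[[x]]$. Modulo a prime dividing the
conductor this is immediate, because a nonzero factor can be turned into a power
of $x$. The units found for the various primes are then lifted all at once.

The property just described is Cohn's inertness \cite{cohn}, and deducing
equality of lengths from it is the standard transfer argument
\cite[Proposition 3.2.3]{GHK}. For orders themselves, transfer homomorphisms are
treated in depth by Rago \cite{rago2}. For extensions $A\subseteq B$ with
$B=A\cdot U(B)$ and $A\cap U(B)=U(A)$, inertness is known when the conductor is
a maximal ideal of $A$ \cite[Proposition 3.7.5]{GHK} or a maximal divisorial
ideal \cite[Theorem 3.4]{BP}; see also \cite{BR}. The two cases in our
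Lemma~\ref{inert} parallel the two cases in \cite{BP}. These criteria do not give
the theorem for power series: the conductor need not be prime, and the equality
$B=A\cdot U(B)$ is part of what has to be shown.

The second section contains two applications of the Chinese Remainder Theorem,
and the third uses them to prove the theorem of Coykendall and Moles
(Theorem~\ref{main}). These two sections form the entire proof and rely on none
of the papers cited.

The remaining sections cover the other principal conclusions of \cite{CM}. In
the fourth, we derive the consequences for half-factoriality, quoting the
theorems of Carlitz, Rago, and Halter-Koch as \cite{CM} does. In the fifth, we
show that $R[[x]]$ can be an HFD only if the conductor is radical.

\section{Associated Orders and Residue Fields}

For a Noetherian domain $D$, let $U(D)$ be its group of units. For a nonzero
nonunit $f\in D$, let $\ell_D(f)$ be the set of lengths of the factorizations of
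$f$ into irreducibles. The \term{elasticity} of $f$ is
$\rho_D(f)=\sup\ell_D(f)/\min\ell_D(f)$, and $\rho(D)=\sup_f\rho_D(f)$. Thus $D$
is an HFD when $\rho(D)=1$. Recall that a power series is a unit exactly when
its constant term is.

Throughout, $R$ is an order in a number field, $\Rbar$ is the ring of integers,
and $I$ is the \term{conductor ideal}, the largest ideal of $\Rbar$ contained in
$R$. The ideal $I$ is nonzero, and it is radical when it is the intersection of
the finitely many primes $P$ of $\Rbar$ that divide it. We keep the following
term from \cite{CM}.

\begin{definition}
The order $R$ is \term{associated} if $\Rbar=R\cdot U(\Rbar)$.
\end{definition}

For a prime $P\mid I$, put $L_P=\Rbar/P$ and $k_P=R/(R\cap P)$. Since $\Rbar$ is
integral over $R$, the ring $k_P$ is a subfield of $L_P$. We write
$f_P\in L_P[[x]]$ for the reduction of $f\in\Rbar[[x]]$ modulo $P$. The first
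lemma says that membership in $R[[x]]$ can be tested one prime at a time; it is
a form of the decomposition of $R/I$ in \cite[Theorem 2.5]{CM}.

\begin{lemma}\label{member}
Let $R$ be an associated order with radical conductor ideal $I$, and let
$f\in\Rbar[[x]]$. If $f_P\in k_P[[x]]$ for every $P\mid I$, then $f\in R[[x]]$.
\end{lemma}

\begin{proof}
If $P\neq Q$, an element of $P\setminus Q$ has an associate in $R$, so the
maximal ideals $R\cap P$ of $R$ are pairwise distinct. The Chinese Remainder
Theorem in $R$, applied to each coefficient, gives $r\in R[[x]]$ with $r_P=f_P$
for all $P\mid I$. Since $I$ is radical, $f-r\in I[[x]]\subseteq R[[x]]$.
\end{proof}

The second lemma says that units lift, up to scalars from the fields $k_P$.

\begin{lemma}\label{lift}
Let $R$ be an associated order, and let a unit $\eps_P$ of $L_P[[x]]$ be given
for each $P\mid I$. Then there is a unit $u$ of $\Rbar[[x]]$ such that
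$u_P\in U(k_P)\,\eps_P$ for every $P\mid I$.
\end{lemma}

\begin{proof}
By the Chinese Remainder Theorem in $\Rbar$, choose $t\in\Rbar$ with
$t_P=\eps_P(0)$ for all $P\mid I$. Write $t=rv$ with $r\in R$ and
$v\in U(\Rbar)$. Then $r_P\in U(k_P)$, and $r_P^{-1}\eps_P$ has constant term
$v_P$. Lifting the other coefficients by the Chinese Remainder Theorem gives
$u\in\Rbar[[x]]$ with $u(0)=v$ and $u_P=r_P^{-1}\eps_P$ for all $P\mid I$. It is
a unit because $v$ is.
\end{proof}

\section{Results for $R$ and $R[[x]]$}

We can now move a factorization from $\Rbar[[x]]$ into $R[[x]]$. The factors in
the next lemma are allowed to be zero.

\begin{lemma}\label{inert}
Let $R$ be an associated order with radical conductor ideal $I$. If
$g,h\in\Rbar[[x]]$ and $gh\in R[[x]]$, then there is a unit $u$ of $\Rbar[[x]]$
such that $gu$ and $hu^{-1}$ both lie in $R[[x]]$.
\end{lemma}

\begin{proof}
For each $P\mid I$ we find a unit $\eps_P$ of $L_P[[x]]$ with
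\begin{equation}\label{local}
g_P\eps_P\in k_P[[x]]\qquad\text{and}\qquad h_P\eps_P^{-1}\in k_P[[x]].
\end{equation}
If $g_P\neq0$, choose $\eps_P$ so that $g_P\eps_P=x^m$ for some $m\geq0$. Then
$x^mh_P\eps_P^{-1}=(gh)_P$ has its coefficients in $k_P$, and hence so does
$h_P\eps_P^{-1}$. If $g_P=0$, choose $\eps_P$ so that $h_P\eps_P^{-1}$ is zero
or a power of $x$.

Condition \eqref{local} is unchanged when $\eps_P$ is multiplied by an element
of $U(k_P)$. It therefore holds with $u_P$ in place of $\eps_P$, where $u$ is
the unit given by Lemma~\ref{lift}. By Lemma~\ref{member}, $gu$ and $hu^{-1}$
lie in $R[[x]]$.
\end{proof}

The main theorem follows formally. It contains Theorems 3.7, 3.8, 4.4, and 4.5
and Lemma 4.3 of \cite{CM}.

\begin{theorem}\label{main}
Let $R$ be an associated order in a number field with radical conductor ideal,
and let $(A,B)$ be either $(R,\Rbar)$ or $(R[[x]],\Rbar[[x]])$. Then:
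\begin{enumerate}
\item $B=A\cdot U(B)$.
\item An element of $A$ is irreducible in $A$ if and only if it is irreducible
in $B$.
\item For every nonzero nonunit $f\in A$, we have $\ell_A(f)=\ell_B(f)$, and so
$\rho_A(f)=\rho_B(f)$.
\item $\rho(A)=\rho(B)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Nonunits of $R$ remain nonunits in the integral extension $\Rbar$. Hence, for
either pair, nonunits of $A$ remain nonunits in $B$. Both pairs also satisfy
\begin{equation}\label{split}
g,h\in B,\ gh\in A\quad\Longrightarrow\quad
gu,\,hu^{-1}\in A\ \text{ for some }u\in U(B).
\end{equation}
For power series this is Lemma~\ref{inert}. For $(R,\Rbar)$, apply that lemma to
constants and set $x=0$.

(1) Take $h=0$ in \eqref{split}.

(2) By \eqref{split}, an element of $A$ which is a product of two nonunits of
$B$ is a product of two nonunits of $A$. The converse holds because nonunits
remain nonunits.

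(3) Part (2) gives $\ell_A(f)\subseteq\ell_B(f)$. Conversely, let
$f=g_1\cdots g_n$ with each $g_i$ irreducible in $B$. Using \eqref{split} to
split off one factor at a time, we obtain $f=g_1'\cdots g_n'$, where $g_i'\in A$
is an associate of $g_i$ in $B$. By (2), each $g_i'$ is irreducible in $A$, so
$n\in\ell_A(f)$.

(4) Associates in $B$ have the same elasticity, so this follows from (1) and
(3).
\end{proof}

No unit group or class group was counted above. The same proof therefore works
whenever $\Rbar$ is a Dedekind domain integral over a subring $R$, the conductor
is nonzero and radical, and $\Rbar=R\cdot U(\Rbar)$.

\section{Half-Factorial Orders}

To apply Theorem~\ref{main} to half-factoriality, we quote three known results.

\begin{theorem}\label{known}
Let $R$ be an order in a number field.
\begin{enumerate}
\item \cite{carlitz} $\Rbar$ is an HFD if and only if its class number is at
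most $2$.
\item \cite[Theorem 1.1]{rago} If $R$ is an HFD, then $\Rbar$ is an HFD and $R$
is associated.
\item \cite{hk} If $R=\bZ+m\Rbar$ is a half-factorial quadratic order with
$m>1$, then $m$ is a prime or twice an odd prime.
\end{enumerate}
\end{theorem}

We also need two standard facts about power series.

\begin{lemma}\label{standard}
Let $R$ be an order and $n\geq1$.
\begin{enumerate}
\item If $R[[x_1,\dots,x_n]]$ is an HFD, then so is $R$.
\item In $\Rbar[[x_1,\dots,x_n]]$, the height one primes are invertible, and
each nonzero principal ideal is uniquely a product of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Comparing constant terms shows that irreducibles of $R$ stay irreducible as
power series, which gives (1). The ring in (2) is a regular Noetherian domain,
so its localizations at primes are unique factorization domains
\cite[Theorems 19.5 and 20.3]{matsumura}. It is thus a Krull domain whose height
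one primes are locally principal, which gives (2).
\end{proof}

The next result is \cite[Theorem 5.8]{CM}, where it is deduced from theorems of
Claborn and Zaks. We follow the same plan, with Nakayama's lemma and Carlitz's
count in place of those two theorems.

\begin{theorem}\label{maximal}
For each $n\geq1$, a ring of algebraic integers $\Rbar$ is an HFD if and only if
$B=\Rbar[[x_1,\dots,x_n]]$ is an HFD.
\end{theorem}

\begin{proof}
One direction is Lemma~\ref{standard}(1). Suppose that $\Rbar$ is an HFD. The
ideal $\mathfrak n=(x_1,\dots,x_n)$ lies in the Jacobson radical of $B$, so by
Nakayama's lemma an invertible ideal $M$ is principal whenever $M/\mathfrak nM$
is cyclic. Hence $\Pic(B)\to\Pic(\Rbar)$ is injective, and $|\Pic(B)|\leq2$ by
Theorem~\ref{known}(1).

In particular, any two nonprincipal height one primes have principal product. By
Lemma~\ref{standard}(2), an irreducible of $B$ therefore generates either a
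prime ideal or a product of two nonprincipal height one primes. So if $fB$ is a
product of $s$ principal and $t$ nonprincipal height one primes, every
factorization of $f$ has length $s+t/2$.
\end{proof}

We now recover \cite[Theorem 5.9 and Corollary 5.10]{CM}.

\begin{theorem}\label{hfd}
An order $R$ with radical conductor ideal is half-factorial exactly when
$R[[x]]$ is.
\end{theorem}

\begin{proof}
If $R$ is an HFD, then $R$ is associated and $\Rbar$ is an HFD by
Theorem~\ref{known}(2). Theorems \ref{main} and \ref{maximal} give
$\rho(R[[x]])=\rho(\Rbar[[x]])=1$. The converse is Lemma~\ref{standard}(1).
\end{proof}

\begin{corollary}
A quadratic order $R$ is half-factorial exactly when $R[[x]]$ is.
\end{corollary}

\begin{proof}
It suffices to show that if $R=\bZ+m\Rbar$ is an HFD, then its conductor
$m\Rbar$ is radical. By Theorem~\ref{known}, $m$ is squarefree and $R$ is
associated. If a prime $p\mid m$ ramified, say $p\Rbar=P^2$, then
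$R\cap P=p\bZ+m\Rbar\subseteq P^2$, and an element of $P\setminus P^2$ would
have no associate in $R$.
\end{proof}

\section{Non-Radical Conductor Ideals}

By a computation with integral bases, Coykendall and Moles exhibit a
half-factorial cubic order $R$ for which $R[[x]]$ is not an HFD
\cite[Theorem 6.8]{CM}. We show that every non-radical conductor forces this
failure. Moles and Swanson \cite{MS} also study when power series extensions are
associated and when $R[[x]]$ can be half-factorial. This section may overlap
with their work, and we claim no priority for it.

The first lemma uses Coykendall's boundary map \cite{boundary}, together with a
binomial expansion like the one in \cite[Lemma 6.5]{CM}.

\begin{lemma}\label{primes}
Let $R$ be an order such that $A=R[[x]]$ is an HFD. Then every prime element of
$B=\Rbar[[x]]$ has an associate in $A$.
\end{lemma}

\begin{proof}
By Lemma~\ref{standard}(1) and Theorem~\ref{known}(2), $R$ is associated. Fix a
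positive integer $c\in I$, so that $cB\subseteq A$. Factorization length in $A$
extends to a homomorphism $\partial$ from the multiplicative group of the common
quotient field of $A$ and $B$ to $\bZ$. For nonzero $h\in B$ we have
$\partial(c)+n\partial(h)=\partial(ch^n)\geq0$ for all $n\geq1$, so
$\partial(h)\geq0$. In particular, $\partial$ vanishes on $U(B)$.

We claim that $\partial(h)>0$ if $h$ is also a nonunit. Let $J$ be the radical
of $I$ in $\Rbar$, and choose $e\geq1$ with $J^e\subseteq I$. The order $R+J$ is
associated, and its conductor is radical because it divides $J$. By
Theorem~\ref{main}(1), we may multiply $h$ by a unit and assume that $h=r+z$
with $r\in A$ and $z\in J[[x]]$. Put $N=c\cdot e!$. Then $c$ divides
$\binom Nj=\frac Nj\binom{N-1}{j-1}$ for $1\leq j\leq e$, while $z^j\in I[[x]]$
for $j\geq e$. Hence $h^N\in r^N+I[[x]]\subseteq A$. As $h^N$ is a nonunit,
$N\partial(h)>0$.

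An irreducible of $A$ has $\partial=1$, so by the claim it is irreducible in
$B$. A prime element $g$ of $B$ divides $cg\in A$. It therefore divides some
irreducible of $A$, and must be an associate of it.
\end{proof}

Next we write down a prime element with no such associate. The comparison of
coefficients is modeled on \cite[Lemma 6.6]{CM}.

\begin{lemma}\label{bad}
Let $R$ be an associated order, and let $P$ be a prime of $\Rbar$ such that
$P^2\mid I$ and $P^2=\pi\Rbar$ is principal. Then there exists
$a\in P\setminus(R+P^2)$, and
\[
g=\pi+ax^2+x^3
\]
is a prime element of $\Rbar[[x]]$ with no associate in $R[[x]]$.
\end{lemma}

\begin{proof}
Choose $b\in IP^{-2}\setminus IP^{-1}$; after multiplying by a unit, $b\in R$.
If $P\subseteq R+P^2$, then the $\Rbar$-ideal $bP$ lies in $bR+I\subseteq R$,
and hence in $I$. This contradicts the choice of $b$, so $a$ exists.

Suppose that $gu\in R[[x]]$ for a unit $u=\sum u_ix^i$. The coefficients of
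$x^2$ and $x^3$ give $au_0\in R+P^2$ and $u_0\in R+P$. Since $k_P$ is a field,
there is $s\in R$ with $su_0\equiv1\pmod P$. Then $a\equiv sau_0\pmod{P^2}$, so
$a\in R+P^2$, a contradiction.

Finally, suppose that $g$ is not prime. By Lemma~\ref{standard}(2),
$(g)=\mathfrak a\mathfrak b$ for proper ideals $\mathfrak a$ and $\mathfrak b$.
Their ideals of constant terms are proper and have product $P^2$, so both equal
$P$. Their images in $L_P[[x]]$ are then proper and have product $(x^3)$, so we
may assume that these images are $(x)$ and $(x^2)$, respectively. Choose
$p=\sum p_ix^i\in\mathfrak a$ with $p_1\notin P$, and
$q=\sum q_ix^i\in\mathfrak b$ with $q_0\notin P^2$. Since $p_0,q_1\in P$, the
linear coefficient $p_0q_1+p_1q_0$ of $pq$ is not in $P^2$. But $pq$ is a
multiple of $g$, so its linear coefficient is a multiple of $\pi$, a
contradiction.
\end{proof}

\begin{theorem}\label{characterization}
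For an order $R$ in a number field, the following are equivalent.
\begin{enumerate}
\item $R[[x]]$ is an HFD.
\item $R$ is an HFD and its conductor ideal is radical.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{hfd} shows that (2) implies (1). Assume (1). Then $R$ is an HFD by
Lemma~\ref{standard}(1), so by Theorem~\ref{known}, $R$ is associated and the
square of every ideal of $\Rbar$ is principal. If $P^2\mid I$ for some prime
$P$, then Lemma~\ref{bad} contradicts Lemma~\ref{primes}. Hence $I$ is radical.
\end{proof}

\begin{example}
Let $\alpha^3-8\alpha-19=0$, and let $P=(2,1+\alpha+\alpha^2)$ in the ring of
integers of $\bQ(\alpha)$. Rago showed that $R=\bZ+P^2$ is a half-factorial
order with conductor $P^2$ (\cite{rago}; see \cite[Example 6.1]{CM}). By
Theorem~\ref{characterization}, $R[[x]]$ is not an HFD. The same applies to the
order of \cite[Example 6.3]{CM}, whose conductor is also the square of a prime.
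\end{example}

\begin{thebibliography}{99}

\bibitem{BP} A. Bashir and M. Pompili, \emph{On transfer homomorphisms in
commutative rings with zero-divisors}, arXiv:2502.09418.

\bibitem{BR} A. Bashir and A. Reinhart, \emph{On transfer Krull monoids},
arXiv:2109.04764.

\bibitem{carlitz} L. Carlitz, \emph{A characterization of algebraic number
fields with class number two}, Proc. Amer. Math. Soc. \textbf{11} (1960),
391--392.

\bibitem{cohn} P. M. Cohn, \emph{Bezout rings and their subrings}, Proc.
Cambridge Philos. Soc. \textbf{64} (1968), 251--264.

\bibitem{boundary} J. Coykendall, \emph{The half-factorial property in integral
extensions}, Comm. Algebra \textbf{27} (1999), 3153--3159.

\bibitem{survey} J. Coykendall, \emph{Extensions of half-factorial domains: a
survey}, in Arithmetical Properties of Commutative Rings and Monoids, Chapman \&
Hall/CRC, 2005.

\bibitem{CM} J. Coykendall and G. Moles, \emph{Elasticity in orders of an
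algebraic number field with radical conductor ideal and their rings of formal
power series}, arXiv:2505.01668 (May 2025).

\bibitem{GHK} A. Geroldinger and F. Halter-Koch, \emph{Non-Unique
Factorizations: Algebraic, Combinatorial and Analytic Theory}, Chapman \&
Hall/CRC, 2006.

\bibitem{hk} F. Halter-Koch, \emph{Factorization of algebraic integers}, Ber.
Math.-Statist. Sekt. Forschungszentrum Graz \textbf{191} (1983).

\bibitem{matsumura} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge
University Press, 1986.

\bibitem{moles} G. Moles, \emph{Multiplicative relationships of subrings and
their applications to factorization}, arXiv:2506.24031.

\bibitem{MS} G. Moles and J. Swanson, \emph{(Locally) associated subrings in
polynomial and power series extensions}, arXiv:2608.07741.

\bibitem{rago} B. Rago, \emph{A characterization of half-factorial orders in
algebraic number fields}, Acta Arith. \textbf{217} (2025), 1--17.

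\bibitem{rago2} B. Rago, \emph{A characterization of transfer Krull orders in
Dedekind domains with torsion class group}, arXiv:2411.00271.

\bibitem{samuel} P. Samuel, \emph{On unique factorization domains}, Illinois J.
Math. \textbf{5} (1961), 1--17.

\end{thebibliography}

\end{document}
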